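\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Dynamic Bundle Pricing for Gross Substitutes Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study posted prices that lead a combinatorial market to a welfare-maximizing allocation although the buyers arrive in an unknown order and break ties arbitrarily. Cohen-Addad, Eden, Feldman and Fiat asked whether every market with gross substitutes valuations has a dynamic pricing scheme with this property. Their model contains two kinds of dynamic schemes, which price items and bundles, respectively. We answer the question affirmatively for bundle prices, for any number of buyers and arbitrary gross substitutes valuations. The scheme runs in polynomial time, sells at most one bundle to each buyer, and stays arbitrarily close to any given Walrasian prices. The proof adapts the approach of B\'erczi, Kakimura and Kobayashi to two-buyer matroid markets: an extremal choice of the optimal solution restricts an exchange digraph, and a topological order of this digraph determines a perturbation of the dual prices. The question for item prices remains open.
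\end{abstract}

\section{Introduction}\label{sec:intro}

A seller has a set of indivisible items and knows how much each buyer values each subset. She would like to reach an allocation of maximum total value, or \emph{social welfare}, merely by posting prices. When the valuations are \emph{gross substitutes}, a classical theorem of Kelso and Crawford~\cite{KC} provides \emph{Walrasian prices}, at which every buyer is content with her share of an optimal allocation. A buyer may, however, be equally content with other sets. If buyers come one at a time and resolve such ties as they please, then Walrasian prices can lose almost all of the welfare~\cite{CEFF,Hsu}.

Cohen-Addad, Eden, Feldman and Fiat~\cite{CEFF} therefore let the seller revise her offer between arrivals, without knowing who comes next. They defined two versions of this model. A \emph{dynamic item pricing scheme} posts a price for each unsold item. A \emph{dynamic bundle pricing scheme} partitions the unsold items into bundles and posts a price for each bundle. In the latter version the arriving buyer may take \emph{any collection} of bundles, and she pays the sum of their prices. A scheme is \emph{optimal} if it attains the maximum welfare for every arrival order and every way of breaking ties. Having found optimal schemes of each kind for special classes of valuations, they raised the following problem.

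\begin{question}[Cohen-Addad et al.~\cite{CEFF}]\label{q:main}
Is there an optimal dynamic pricing scheme for every market with gross substitutes valuations?
\end{question}

This paper settles Question~\ref{q:main} for dynamic bundle pricing schemes.

It is natural to offer the parts of an optimal allocation as bundles. If buyers were forbidden to combine bundles, this would give a unit-demand market, which is solved in~\cite{CEFF}. But the seller can discourage combinations only through prices. Moreover, bundling does not preserve the gross substitutes property, since two small bundles may jointly replace a large one. A small surcharge on every bundle deters combinations, but it also drives away buyers whose utility at the Walrasian prices is zero, and the optimum may depend on them. A discount keeps these buyers, but it tempts everybody to collect several bundles. The task is to reconcile the two.

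\paragraph*{Previous work}

Cohen-Addad et al.~\cite{CEFF} gave optimal item prices for unit-demand markets, and for gross substitutes markets with a unique optimal allocation. With bundle prices they reached the optimum for superadditive valuations and for $k$-demand item-dependent valuations, a subclass of gross substitutes. They also showed that static bundle prices secure half of the optimum for arbitrary valuations, that static prices cannot guarantee more than $2/3$ of it even for unit-demand buyers, and that a market with coverage valuations can have Walrasian prices but no optimal dynamic prices.

Later work on Question~\ref{q:main} has used item prices. Ezra et al.~\cite{Ezra} treated identical items. Berger, Eden and Feldman~\cite{BEF} solved markets with three multi-demand buyers. They also proved that every valuation outside the gross substitutes class can be joined by unit-demand valuations so that no optimal item prices exist. B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} solved bi-demand markets. Pashkovich and Xie~\cite{PX} solved tri-demand markets, as well as multi-demand markets with four buyers or with at most two optimal allocations.

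Closest to our method is the paper of B\'erczi, Kakimura and Kobayashi~\cite{BKK} on two buyers with matroid rank valuations. They found optimal item prices when one matroid is a partition matroid or both are strongly base orderable. They choose two common bases with smallest intersection, deduce that an exchange digraph is acyclic, and read the prices off a topological order. Weights are removed beforehand by Frank's weight splitting~\cite{Frank} or its M${}^\natural$-concave analogue, so that the combinatorial prices serve as a small perturbation of a dual solution.

Bundling has also been used to restore the existence of equilibria, see Feldman, Gravin and Lucier~\cite{FGL} and Dobzinski et al.~\cite{DFTW}. There the ties are broken in the seller's favor, and the welfare guarantees are approximate. To our knowledge, no optimal scheme of either kind was known for general gross substitutes valuations, or even for matroid rank valuations.

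\paragraph*{Our results}

The main theorem puts no restriction on the number of buyers, the sizes of their demands, or the number of optimal allocations.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Every market with gross substitutes valuations has an optimal dynamic bundle pricing scheme. Given any Walrasian price vector $p$ and any $\eta>0$, the scheme can be chosen so that each buyer takes at most one bundle and each posted bundle $B$ has a price within $\eta$ of $p(B)$. For integer valuations given by value oracles, an optimal scheme can be run in polynomial time.
\end{restatable}

On the way we show that buyers with zero utility are the only difficulty. In their absence, the existence of a Walrasian equilibrium suffices.

\begin{restatable}{theorem}{positivethm}\label{thm:positive}
Suppose that a market with arbitrary monotone valuations has a Walrasian equilibrium in which every buyer who receives an item has positive utility. Then it has an optimal dynamic bundle pricing scheme in which the bundles are formed only once.
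\end{restatable}

The proof of Theorem~\ref{thm:main} follows the plan of~\cite{BKK}: split off a dual solution, choose the primal solution extremally, and perturb along a topological order. Our extremal object is an optimal allocation with a minimal set of winners, and our exchange digraph lives on the buyers. The digraph need not be acyclic. Instead, minimality excludes the pairs of dipaths that would let a buyer combine two discounted bundles. The main tool is that a bundle can be passed along a dipath while being cut into smaller pieces. Cycles that permute whole bundles are handled as in the unit-demand scheme of~\cite{CEFF}.

We stress that bundles are essential to our argument. We do not resolve Question~\ref{q:main} for item prices, nor the two-buyer conjecture of D\"utting and V\'egh studied in~\cite{BKK}.

\paragraph*{Paper organization}

Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:positive} describes the perturbation and proves Theorem~\ref{thm:positive}. Section~\ref{sec:extremal} constructs the extremal allocation and its exchange digraph, and Section~\ref{sec:gs} proves Theorem~\ref{thm:main}. Section~\ref{sec:conc} lists some open problems.

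\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basic notation}

We abbreviate $X\cup\{s\}$ and $X\setminus\{s\}$ to $X+s$ and $X-s$. For a real function $f$ on a finite set and a subset $X$, let $f(X):=\sum_{s\in X}f(s)$. A \emph{dipath} has distinct vertices and may consist of a single vertex. A \emph{component} of a digraph always means a strongly connected component.

\paragraph*{Market model}

A \emph{market} consists of a finite set $S$ of items, a set $J$ of $n\ge 1$ buyers, and a valuation $v_i:2^S\to\bR$ for each $i\in J$. As in~\cite{CEFF}, valuations are monotone and satisfy $v_i(\emptyset)=0$. An \emph{allocation} is a family $(Y_i)_{i\in J}$ of disjoint, possibly empty subsets of $S$. It is \emph{complete} if it covers $S$, and its welfare is $\sum_i v_i(Y_i)$. For $J'\subseteq J$, let $\OPT(J')$ be the maximum welfare of an allocation that gives nothing to the buyers outside $J'$. An allocation is \emph{optimal} if its welfare is $\OPT:=\OPT(J)$.

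A \emph{bundle pricing} is a partition of $S$ into non-empty bundles together with a non-negative price $\pi(B)$ for each bundle $B$. An arriving buyer chooses any collection of bundles that maximizes the value of its union minus its total price. A set $X$ is \emph{legal} for buyer $i$ if some optimal allocation gives her exactly $X$. A bundle pricing is \emph{safe} if, for every buyer, the union of every collection she may choose is legal for her.

If $i$ takes a legal set $X$, then the \emph{residual market} with items $S\setminus X$ and buyers $J-i$ has optimum $\OPT-v_i(X)$. By induction, a scheme that posts a safe bundle pricing of the current market in every round is optimal.

\paragraph*{Walrasian equilibria}

For a price vector $p:S\to\bR$, put
\[
\mu_i:=\max_{X\subseteq S}\,(v_i(X)-p(X)),\qquad
\cD_i:=\{X\subseteq S\mid v_i(X)-p(X)=\mu_i\}.
\]
The members of $\cD_i$ are the sets \emph{demanded} by $i$. A \emph{Walrasian equilibrium} consists of a non-negative vector $p$ and a complete allocation in which everybody receives a demanded set; $p$ is then a \emph{Walrasian price vector}. The usual definition allows unsold items of price zero. This makes no difference, because by monotonicity a demanded set stays demanded when such items are added to it.

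\begin{lemma}\label{lem:welfare}
Let $p$ be a Walrasian price vector. An allocation is optimal if and only if every buyer receives a demanded set and every unallocated item has price zero. If $n\ge2$ and a buyer takes a legal set, then the restriction of $p$ is a Walrasian price vector of the residual market.
\end{lemma}

\begin{proof}
Every allocation satisfies $\sum_i v_i(Y_i)\le\sum_i\mu_i+p(\bigcup_iY_i)\le\sum_i\mu_i+p(S)$. Equality holds throughout exactly under the stated condition, and the equilibrium allocation attains it. For the second statement, take an optimal allocation containing the legal set, remove that set and its buyer, and add the unallocated items to any other buyer's set.
\end{proof}

\paragraph*{Gross substitutes valuations}

We use the characterization of Fujishige and Yang~\cite{FY}. A valuation $v$ is \emph{gross substitutes} if and only if, for all $X,Y\subseteq S$ and $s\in X\setminus Y$,
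\[
v(X)+v(Y)\le\max\Big\{v(X-s)+v(Y+s),\ \max_{t\in Y\setminus X}\big(v(X-s+t)+v(Y+s-t)\big)\Big\}.
\]
This condition is preserved by restricting $v$ to a subset of the items and by adding a linear function. Applied to $v_i-p$, it gives the following exchange property of $\cD_i$.
\begin{description}
\item[(EXC)] If $X,Y\in\cD_i$ and $s\in X\setminus Y$, then either $X-s,\ Y+s\in\cD_i$, or there is $t\in Y\setminus X$ with $X-s+t,\ Y+s-t\in\cD_i$.
\end{description}

We need one existence theorem and its algorithmic counterpart.

\begin{theorem}[Kelso and Crawford~\cite{KC}]\label{thm:KC}
Every market with gross substitutes valuations has a Walrasian equilibrium.
\end{theorem}

\begin{theorem}[see~\cite{Murota,PL,PLW}]\label{thm:alg}
For integer gross substitutes valuations given by value oracles, one can compute a demanded set at given rational prices, and also a Walrasian equilibrium with rational prices, in time polynomial in $|S|$, $n$ and the encoding length of the numbers involved.
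\end{theorem}

The next lemma says that a buyer can accept any part of a demanded set if she may return some of her own items. It is a standard consequence of (EXC).

\begin{lemma}\label{lem:absorb}
Let $v_i$ be gross substitutes, let $B\in\cD_i$, and let $A$ be a subset of a member of $\cD_i$. Then there is $Y\in\cD_i$ with $A\subseteq Y\subseteq A\cup B$. In particular, if $\emptyset\in\cD_i$, then $\cD_i$ is closed under taking subsets.
\end{lemma}

\begin{proof}
Among the sets $Y\in\cD_i$ containing $A$, choose one that minimizes $|Y\setminus(A\cup B)|$. If $s\in Y\setminus(A\cup B)$, then (EXC) shows that $\cD_i$ contains $Y-s$, or $Y-s+t$ for some $t\in B$. Either set contradicts the choice of $Y$. The last statement is the case $B=\emptyset$.
\end{proof}

\section{Winners with positive utility}\label{sec:positive}

In this section the valuations need not be gross substitutes. Fix a Walrasian equilibrium with prices $p$ and allocation $(B_i)_{i\in J}$, and let $W:=\{i\mid B_i\ne\emptyset\}$ be the set of \emph{winners}. We offer the bundles $B_k$ for $k\in W$, and identify a collection of bundles with a subset $U\subseteq W$. Write $B(U):=\bigcup_{k\in U}B_k$, and call $U$ an \emph{option} of buyer $i$ if $B(U)\in\cD_i$. Thus $\{i\}$ is an option of each winner $i$, and $\emptyset$ is an option of every other buyer.

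Our prices have the form
\begin{equation}\label{eq:price}
\pi(B_k):=p(B_k)+\varepsilon\, q(k)\qquad(k\in W)
\end{equation}
for some $q:W\to\mathbb Z$ and $\varepsilon>0$. As in~\cite{BKK}, a small perturbation removes the numerical values from the problem.

\begin{lemma}\label{lem:perturb}
Let $\gamma>0$ satisfy $v_i(X)-p(X)\le\mu_i-\gamma$ for all $i\in J$ and $X\notin\cD_i$. If $\varepsilon\sum_{k\in W}|q(k)|<\gamma$, then at the prices~\eqref{eq:price} every buyer chooses an option $U$, and $U$ minimizes $q(U)$ among her options.
\end{lemma}

\begin{proof}
An option $U$ gives buyer $i$ utility $\mu_i-\varepsilon q(U)$. A collection $U'$ that is not an option gives at most $\mu_i-\gamma-\varepsilon q(U')$, which is smaller because $\varepsilon|q(U)-q(U')|<\gamma$.
\end{proof}

Let $H_0$ be the digraph on $W$ with an arc $(i,k)$ whenever $i\ne k$ and $B_k\in\cD_i$. Sorting its components topologically, we obtain a bijection $\tau:W\to\{1,\dots,|W|\}$ such that $\tau(i)<\tau(k)$ for every arc $(i,k)$ joining two different components.

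\begin{lemma}\label{lem:rotate}
Suppose that $\{k\}$ is an option of $i\in W$ and $\tau(k)\le\tau(i)$. Then the bundles can be permuted among the winners so that $i$ gets $B_k$ and the allocation stays optimal. In particular, $B_k$ is legal for $i$.
\end{lemma}

\begin{proof}
We may assume $k\ne i$. Then $(i,k)$ is an arc inside a component of $H_0$, so it lies on a dicycle. Give each buyer on this dicycle the bundle of her successor, and apply Lemma~\ref{lem:welfare}.
\end{proof}

\positivethm*

\begin{proof}
Use the given equilibrium, set $q(k):=n+\tau(k)$, and take $\varepsilon$ as in Lemma~\ref{lem:perturb}. A buyer outside $W$ has the option $\emptyset$. As $q$ is positive, she takes nothing, which is legal. A winner $i$ has $\mu_i>0$, so $\emptyset$ is not one of her options. Every collection $U$ of at least two bundles has $q(U)>2n\ge q(i)$. Hence she takes a single bundle $B_k$ with $\tau(k)\le\tau(i)$, and Lemma~\ref{lem:rotate} shows that it is legal.

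After the permutation given by that lemma, the remaining bundles and the restriction of $p$ form a Walrasian equilibrium of the residual market. Each remaining winner $j$ still has utility $\mu_j>0$. We can therefore continue with the same bundles.
\end{proof}

\begin{remark}\label{rem:example}
The positivity assumption cannot be dropped. An obstruction with coverage valuations appears already in~\cite{CEFF}; the following small one involves just one buyer of zero utility. Let $S=\{a,b,c\}$. Buyer $1$ has value $2$ for the sets containing $a$, and $0$ for the others. Buyer $2$ has the coverage valuation
\[
v_2(a)=v_2(c)=4,\quad v_2(b)=6,\quad v_2(ab)=v_2(bc)=7,\quad v_2(ac)=v_2(abc)=8,
\]
and $v_3$ is obtained from $v_2$ by interchanging $b$ and $c$. At $p\equiv2$ we have $\cD_1=\{\emptyset,\{a\}\}$, $\cD_2=\{\{b\},\{a,c\}\}$ and $\cD_3=\{\{c\},\{a,b\}\}$. So $p$ is Walrasian, and the only optimal allocation gives $a,b,c$ to buyers $1,2,3$, respectively. A safe pricing must therefore offer the three singletons, with
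\[
\pi(a)<2,\qquad 6-\pi(b)>8-\pi(a)-\pi(c),\qquad 6-\pi(c)>8-\pi(a)-\pi(b).
\]
The last two inequalities add up to $\pi(a)>2$, a contradiction.
\end{remark}

\section{An extremal allocation}\label{sec:extremal}

From now on all valuations are gross substitutes. Fix a Walrasian price vector $p$ and assume $\OPT>0$. Call buyer $i$ \emph{indifferent} if $\emptyset\in\cD_i$, and \emph{eager} otherwise. Let $Z$ be the set of indifferent buyers.

Choose an inclusionwise minimal set $W\subseteq J$ with $\OPT(W)=\OPT$. By Lemma~\ref{lem:welfare}, every buyer outside $W$ is indifferent. Minimality will be used in the following form.
\begin{description}
\item[(MIN)] No optimal allocation gives the empty set to all buyers of $J\setminus W$ and also to a buyer of $W$.
\end{description}

We next choose an optimal allocation among the buyers of $W$ that gives as many items as possible to the eager ones. What we need from this choice is its dual certificate, a set $T$ of items in which no eager buyer can increase her share.

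\begin{lemma}\label{lem:weight}
There are a complete optimal allocation $(B_i)_{i\in J}$ whose set of winners is $W$, and a set $T\subseteq S$, such that
\begin{enumerate}[(a)]
\item $B_z\subseteq T$ for every $z\in W\cap Z$, and
\item $|Y\cap T|\le|B_i\cap T|$ for every eager buyer $i$ and every $Y\in\cD_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta>0$ such that every non-optimal allocation has welfare less than $\OPT-\delta|S|$. Consider the market with buyer set $W$ in which an eager buyer $i$ has valuation $v_i(X)+\delta|X|$ and the indifferent buyers keep their valuations. By Theorem~\ref{thm:KC}, it has a Walrasian equilibrium with prices $p'$ and allocation $(B_i)_{i\in W}$. Put $B_i:=\emptyset$ for $i\notin W$.

The modified welfare of this allocation is at least $\OPT$, so its original welfare is at least $\OPT-\delta|S|$. Hence it is optimal in the original market. Lemma~\ref{lem:welfare} gives $B_i\in\cD_i$ for all $i$, and (MIN) gives $B_i\neq\emptyset$ for $i\in W$. Define
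\[
\ell(s):=p(s)-p'(s)+\delta,\qquad T:=\{s\in S\mid \ell(s)>0\}.
\]

Let $z\in W\cap Z$ and $s\in B_z$. By Lemma~\ref{lem:absorb} we have $B_z-s\in\cD_z$, so $v_z(B_z)-v_z(B_z-s)=p(s)$. Since $B_z$ is also demanded at $p'$, this difference is at least $p'(s)$. Thus $\ell(s)\ge\delta$, which proves~(a).

Now let $i$ be eager. The set $B_i$ maximizes $v_i(X)+\delta|X|-p'(X)=(v_i(X)-p(X))+\ell(X)$. The first term on the right is constant on $\cD_i$, so $B_i$ maximizes $\ell$ over $\cD_i$. Suppose that (b) fails for $i$, and choose a violating set $Y\in\cD_i$ with $|Y\setminus B_i|$ minimum. There is an item $s\in(Y\setminus B_i)\cap T$. As $\ell(s)>0$, we have $B_i+s\notin\cD_i$. So (EXC) yields $t\in B_i\setminus Y$ with $Y-s+t,\ B_i+s-t\in\cD_i$. Then $\ell(t)\ge\ell(s)>0$, that is, $t\in T$. Hence $Y-s+t$ also violates~(b), contrary to the choice of $Y$.
\end{proof}

Fix the allocation and the set $T$ of Lemma~\ref{lem:weight}. Together with $p$ the allocation is a Walrasian equilibrium, so the notation and the lemmas of Section~\ref{sec:positive} apply to it. Define the \emph{weight} of $k\in W$ by $w(k):=|B_k\cap T|$. The \emph{exchange digraph} $H$ has vertex set $J$ and arc set
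\[
\{(i,k)\mid i\in J,\ k\in W-i,\ B_k\subseteq Y\text{ for some }Y\in\cD_i\}.
\]
All arcs enter $W$. If $U$ is an option of $i$, then $(i,k)$ is an arc for every $k\in U-i$. Lemma~\ref{lem:weight} has the following consequences.
\begin{description}
\item[(W1)] $w(z)\ge1$ for every $z\in W\cap Z$.
\item[(W2)] $w(U)\le w(i)$ for every option $U$ of an eager buyer $i$.
\item[(W3)] $w(k)\le w(i)$ for every arc $(i,k)$ leaving an eager buyer $i$.
\end{description}

An arc $(i,k)$ does not mean that $i$ can trade her bundle for $B_k$. Nevertheless, items can be moved backwards along any dipath. In the next lemma, parts of a partition may be empty.

\begin{lemma}\label{lem:shift}
Let $(u_0,\dots,u_m)$ be a dipath in $H$, let $A\subseteq B_{u_m}$, and put $C:=B_{u_0}\cup\dots\cup B_{u_{m-1}}\cup A$.
\begin{enumerate}[(a)]
\item $C$ can be partitioned into sets $Y_t\in\cD_{u_t}$ $(0\le t<m)$ and a subset of $B_{u_0}$.
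\item If $m\ge1$ and $u_0\in Z$, then $C\setminus B_{u_0}$ can be partitioned into sets $Y_t\in\cD_{u_t}$ $(0\le t<m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_m:=A$, and proceed for $t=m-1,\dots,0$. Since $A_{t+1}\subseteq B_{u_{t+1}}$ and $(u_t,u_{t+1})$ is an arc, Lemma~\ref{lem:absorb} gives $Y_t\in\cD_{u_t}$ with $A_{t+1}\subseteq Y_t\subseteq A_{t+1}\cup B_{u_t}$. Let $A_t:=B_{u_t}\setminus Y_t$. The sets $Y_0,\dots,Y_{m-1},A_0$ partition $C$, which proves~(a). If $u_0\in Z$, then we may take $Y_0=A_1$ by the last statement of Lemma~\ref{lem:absorb}. Then $A_0=B_{u_0}$, which proves~(b).
\end{proof}

The two parts give two ways of modifying an allocation along a dipath $P$. In both, every buyer whose set changes ends up with a demanded set.
\begin{description}
\item[Release.] Suppose that $P$ runs from $k\in W$ to $z\in W\cap Z$ and that all its vertices hold their original bundles. Apply~(a) with $A=B_z$. Afterwards $z$ holds nothing, and the newly unallocated items form a subset of $B_k$.
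\item[Refill.] Suppose that $P$ runs from $z\in Z$ to $i\ne z$, that $z$ holds nothing, that the inner vertices hold their original bundles, and that a set $A\subseteq B_i$ is unallocated. Apply~(b). Afterwards $A$ is allocated, no item has become unallocated, and only the buyers of $P-i$ have been affected.
\end{description}

\section{Gross substitutes valuations}\label{sec:gs}

We now decide which bundles get a discount and which get a surcharge.

\mainthm*

\begin{proof}
Residual markets again have gross substitutes valuations, and $p$ stays Walrasian for them by Lemma~\ref{lem:welfare}. It therefore suffices to treat one round, and we may assume $S\neq\emptyset$. If $\OPT=0$, then $p\equiv0$; we offer $S$ as one bundle at price $\eta$, and nobody buys it. So let $\OPT>0$, and use the notation of Section~\ref{sec:extremal}.

Number the components of $H$ in a topological order, and let $\sigma(i)$ be the number of the component containing $i$. Thus $\sigma$ does not decrease along arcs. Let $F$ be the set of buyers reachable in $H$ from $J\setminus W$, including $J\setminus W$ itself. No arc leaves $F$.

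A \emph{witness} for $k\in W$ is a dipath from $k$ to a buyer $z\in Z$ such that all vertices other than $z$ are eager, and either $k=z$ or $\sigma(k)<\sigma(z)$. Every $k\in W\cap Z$ has the one-vertex dipath as its only witness. The set of \emph{discounted} winners is
\[
\Delta:=\{k\in W\setminus F\mid k\text{ has a witness}\}.
\]

\begin{claim}\label{clm:disc}
Every $k\in\Delta$ satisfies $w(k)\ge1$ and $p(B_k)>0$.
\end{claim}

\begin{proof}
Take a witness for $k$, ending at $z$. By (W3) and (W1), we have $w(k)\ge w(z)\ge1$. Release along the witness. Then everybody holds a demanded set, $z$ holds nothing, and only items of $B_k$ are unallocated. If $p(B_k)=0$, this allocation is optimal by Lemma~\ref{lem:welfare}, contradicting (MIN).
\end{proof}

Put $e(k):=1$ if $k$ is eager and $e(k):=0$ otherwise. Order $\Delta$ in increasing lexicographic order of
\[
\big(\sigma(k),\ e(k),\ -w(k),\ \tau(k)\big),
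\]
and order $W\setminus\Delta$ in increasing lexicographic order of $(-w(k),\tau(k))$. Define
\[
q(k):=\begin{cases}
-2^{\,n-a} & \text{if $k$ is the $a$-th member of $\Delta$,}\\
2^n(n+b) & \text{if $k$ is the $b$-th member of $W\setminus\Delta$.}
\end{cases}
\]
Each discount exceeds the sum of all later discounts, and the sum of all discounts is less than $2^n$. This gives the following properties of a set $U\subseteq W$.
\begin{description}
\item[(Q1)] If $U\subseteq\Delta$, $i\in\Delta$ and $q(U)\le q(i)$, then the first member of $U$ is $i$ or precedes $i$.
\item[(Q2)] If $U\not\subseteq\Delta$, then $q(U)>0$. If moreover $i\in W\setminus\Delta$ and $q(U)\le q(i)$, then $U\setminus\Delta$ has exactly one member, which is $i$ or precedes $i$.
\end{description}
For (Q2), note that a set containing the $b$-th member of $W\setminus\Delta$ has $q(U)>2^n(n+b-1)$. A set containing two members of $W\setminus\Delta$ has $q(U)>2^n\cdot 2n\ge q(i)$.

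We post the prices~\eqref{eq:price}, where $\varepsilon$ is so small that Lemma~\ref{lem:perturb} applies, $\varepsilon|q(k)|\le\eta$ for all $k$, and all prices are positive. The last requirement can be met by Claim~\ref{clm:disc}.

Fix a buyer $i$ and an option $U$ of $i$ that minimizes $q(U)$. We must show that $|U|\le1$ and that $B(U)$ is legal for $i$. The next three claims cover all possibilities.

\begin{claim}\label{clm:empty}
If $U=\emptyset$, then $\emptyset$ is legal for $i$.
\end{claim}

\begin{proof}
Here $i\in Z$, and the statement is clear if $i\notin W$. If $i\in W\setminus F$, then $i\in\Delta$ and $q(i)<0=q(U)$, which is impossible. So $i\in W\cap F$, and there is a dipath from $J\setminus W$ to $i$. Its first vertex is indifferent and holds nothing. Take $B_i$ away from $i$ and refill along this dipath. The result is a complete allocation of demanded sets, so it is optimal, and it gives nothing to $i$.
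\end{proof}

\begin{claim}\label{clm:fee}
If $U\not\subseteq\Delta$, then $|U|=1$ and $B(U)$ is legal for $i$.
\end{claim}

\begin{proof}
By (Q2) we have $q(U)>0$. Hence $\emptyset$ is not an option of $i$, so $i$ is eager and belongs to $W$. Moreover $q(i)\ge q(U)>0$, so $i\notin\Delta$. By (Q2) again, $U\setminus\Delta=\{k\}$, where $k$ is $i$ or precedes $i$. In particular, $w(k)\ge w(i)$. Since $w(U)\le w(i)$ by (W2) and members of $\Delta$ have positive weight, we get $U=\{k\}$ and $w(k)=w(i)$. Therefore $\tau(k)\le\tau(i)$, and Lemma~\ref{lem:rotate} applies.
\end{proof}

\begin{claim}\label{clm:main}
If $\emptyset\ne U\subseteq\Delta$, then $|U|=1$ and $B(U)$ is legal for $i$.
\end{claim}

\begin{proof}
Every member of $U$ is $i$ or an out-neighbor of $i$. As $\Delta\cap F=\emptyset$ and no arc leaves $F$, it follows that $i\in W\setminus F$. It also follows that $\sigma(j)\ge\sigma(i)$ for all $j\in U$. Let $k$ be the first member of $U$ in the order of $\Delta$.

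We first show that $\sigma(k)=\sigma(i)$. If $i\in\Delta$, then $k$ is $i$ or precedes $i$ by (Q1), so $\sigma(k)\le\sigma(i)$ and we are done. If $i\notin\Delta$, then $i$ has no witness, and in particular $i$ is eager. Take a witness for $k$, ending at $z$. Together with the arc $(i,k)$, it contains a dipath from $i$ to $z$ whose vertices other than $z$ are eager. This dipath is not a witness for $i$, so $\sigma(i)=\sigma(k)=\sigma(z)$. By the definition of a witness, in this case we even have $k=z\in Z$.

Suppose that $k$ is eager. By the previous paragraph, $i\in\Delta$, and $k$ is $i$ or precedes $i$ in the same component. Hence $i$ is eager as well, and $w(k)\ge w(i)$. As in Claim~\ref{clm:fee}, (W2) forces $U=\{k\}$, $w(k)=w(i)$ and $\tau(k)\le\tau(i)$. Then Lemma~\ref{lem:rotate} applies.

It remains to treat the case $k\in Z$. Since $\sigma(k)=\sigma(i)$, there is a dipath $P$ from $k$ to $i$. If $U=\{k\}$, then $B_k$ is legal for $i$. Indeed, this is trivial for $k=i$, and otherwise we give $B_k$ to $i$ in place of $B_i$ and refill along $P$.

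Suppose for a contradiction that there is $k'\in U-k$. We will construct an optimal allocation that violates (MIN). Let $Q$ be a witness for $k'$, ending at $z$. Either $z=k'$, or $\sigma(z)>\sigma(k')\ge\sigma(i)=\sigma(k)$. In both cases $z\ne k$. As $z$ is the only indifferent vertex of $Q$, the dipath $Q$ avoids $k$.

We claim that there are a buyer $z'\in(W\cap Z)-k$, a buyer $y\in\{k,z'\}$, and dipaths $P_1$ and $P_2$ such that
\begin{enumerate}[(i)]
\item $P_1$ runs from $k'$ to $z'$ and avoids $k$, and
\item $P_2$ runs from $y$ to $i$, and $P_2-y$ avoids both $P_1$ and $k$.
\end{enumerate}
If $P$ and $Q$ are vertex-disjoint, take $z':=z$, $y:=k$, $P_1:=Q$ and $P_2:=P$. Otherwise, follow $Q$ until it first meets $P$, and then follow $P$. This gives a dipath from $k'$ to $i$ that avoids $k$. If all its vertices were eager, then (W3) would give $w(k')\ge w(i)$. On the other hand, (W2) and (W1) would give $w(k')\le w(i)-w(k)<w(i)$. So the dipath contains an indifferent vertex $z'$. Split it at $z'$ into $P_1$ and $P_2$, and put $y:=z'$.

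Now release along $P_1$, and let $A\subseteq B_{k'}$ be the set that becomes unallocated. Also take $B_k$ away from $k$. At this point $k$ and $z'$ hold nothing, and the unallocated items form the set $B_k\cup A\subseteq B(U)\in\cD_i$.
\begin{itemize}
\item If $i=y$, then $i$ is indifferent and holds nothing. Give her $B_k\cup A$, which she demands by Lemma~\ref{lem:absorb}.
\item If $i\ne y$, then by (ii) all vertices of $P_2-y$ still hold their original bundles. Lemma~\ref{lem:absorb} gives $Y\in\cD_i$ with $B_k\cup A\subseteq Y\subseteq B_k\cup A\cup B_i$. Give $Y$ to $i$, and allocate $B_i\setminus Y$ by refilling along $P_2$.
\end{itemize}
In both cases we obtain a complete allocation of demanded sets, which is optimal by Lemma~\ref{lem:welfare}. Only buyers of $W$ were affected, and the member of $\{k,z'\}$ other than $y$ holds nothing. This contradicts (MIN).
\end{proof}

By Claims~\ref{clm:empty}--\ref{clm:main}, the pricing is safe and every buyer takes at most one bundle.

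It remains to discuss the running time for integer valuations. Compute $p$ by Theorem~\ref{thm:alg}, and scale the valuations and $p$ so that $p$ is integral. To find $W$, start from $J$, consider each buyer once, and discard her if this does not decrease the optimum. This takes $n$ welfare computations, each of which is provided by Theorem~\ref{thm:alg}. In Lemma~\ref{lem:weight} we may take $\delta=1/(|S|+1)$, so one more equilibrium computation gives the bundles and $T$.

Each $\mu_i$ is found by one demand computation, and these numbers determine $Z$ and $H_0$. To test whether $(i,k)$ is an arc of $H$, maximize $v_i(X)-p(X)+\delta|X\cap B_k|$, which is again a demand computation. As $\delta|S|<1$, a maximizer is a member of $\cD_i$ with largest intersection with $B_k$. So the arc is present exactly when the maximizer contains $B_k$. The sets $F$ and $\Delta$ and the two orders are then found by graph search and sorting.

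Finally, we may take $\gamma=1$, we have $p(B_k)\ge1$ for $k\in\Delta$, and $\sum_k|q(k)|\le n^22^{n+1}$. Thus $\varepsilon:=\min\{1,\eta\}/(n^22^{n+2})$ meets all requirements, and the prices have polynomial encoding length.
\end{proof}

\begin{remark}
The final allocation is optimal, so by Lemma~\ref{lem:welfare} it contains every item of positive Walrasian price. At most $n$ bundles are sold. Hence the seller collects at least $p(S)-n\eta$, and she can approach the revenue of any Walrasian equilibrium without coordinating the buyers.
\end{remark}

\begin{remark}
In contrast to Theorem~\ref{thm:positive}, the scheme of Theorem~\ref{thm:main} forms new bundles between arrivals, as the model of~\cite{CEFF} permits. The reason is that refilling may cut bundles. The optimal allocation that completes a purchase therefore need not consist of the bundles that were on offer.
\end{remark}

\section{Conclusion}\label{sec:conc}

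We showed that dynamic bundle prices attain the optimal social welfare in every gross substitutes market, and that they can be computed in polynomial time. This answers the question of Cohen-Addad, Eden, Feldman and Fiat for bundle pricing schemes. The proof perturbs Walrasian prices along the exchange digraph of an optimal allocation with a minimal set of winners.

Whether item prices suffice remains open. An intermediate problem is whether the bundles can always be formed once, before the first arrival, so that only their prices change. Theorem~\ref{thm:positive} shows that this is possible when all winners have positive utility. It would also be interesting to know whether the maximal domain theorem of Berger, Eden and Feldman~\cite{BEF} extends from item prices to bundle prices.

\end{document}
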